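\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[noadjust]{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fql}{\mathbb{F}_{q^\ell}}
\newcommand{\als}{\alpha^*}
\newcommand{\spn}{\mathsf{span}_{\fq}}
\newcommand{\tr}{\mathsf{Tr}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\supp}{\mathsf{supp}}

\begin{document}

\title{Repairing Reed-Solomon Codes at Every Subpacketization\\ via Products of Linearized Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the trade-off between subpacketization and linear repair bandwidth for constant-rate Reed-Solomon codes of length $n$, up to a factor $n^{o(1)}$. For fixed $q$, any fixed rate below one, and every $\ell\ge\log_q n$, we construct a code over $\fql$ in which each node is repaired from $(n+\ell)2^{O(\sqrt{\log n\log\log n})}$ elements of $\fq$, whereas $\Omega(n+\ell)$ are necessary. For $\ell\le n^{1-\varepsilon}$, under a mild divisibility condition, a constant number of elements per helper suffices. This is optimal up to a constant factor and was previously known for $\ell=O(\log n)$. We also prove a new lower bound for all Reed-Solomon codes of rate above $1/2$: at $\ell=\Theta(n)$, the bandwidth is at least $n(\log n)^{1-o(1)}$. When the base field may be chosen freely, the largest subpacketization at which such codes can have bandwidth $O(n)$ is $n\,2^{-(\log n)^{1/2+o(1)}}$.
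\end{abstract}

\section{Introduction}
\label{sec:intro}

An erasure-coded storage system keeps the $n$ symbols of a codeword on $n$ different nodes. After a node fails, its symbol is rebuilt from data sent by the surviving nodes, called \emph{helpers}, and the volume of this data is the \emph{repair bandwidth}~\cite{Dimakis}. If the symbols lie in $\fql$, then each of them consists of $\ell$ \emph{subsymbols} from $\fq$, and a helper may send a few subsymbols instead of its whole symbol. The number $\ell$ is the \emph{subpacketization}.

For Reed-Solomon codes, the basic question is how the bandwidth depends on $\ell$. Let $B_q(n,k,\ell)$ be the least $B$ such that some $[n,k]$ Reed-Solomon code over $\fql$ has, for each of its nodes, an $\fq$-linear repair scheme that downloads at most $B$ subsymbols. With $r=n-k$, it is known~\cite{Dimakis,GW} that
\begin{equation}
\label{eq:known}
B_q(n,k,\ell)\ \ge\ \max\Big\{k+\ell-1,\ \ \frac{(n-1)\ell}{r},\ \ (n-1)\log_q\frac{n-1}{r}\Big\}.
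\end{equation}
The second term is the cut-set bound and the third is the Guruswami-Wootters bound. At a fixed rate $R=k/n$, the right-hand side is $\Theta(n+\ell)$, while downloading $k$ whole symbols costs $\Theta(n\ell)$.

The two ends of the trade-off are well understood. For full-length codes, where $\ell=\log_q n$, optimal schemes were obtained from trace polynomials by Guruswami and Wootters~\cite{GW} and from subspace polynomials by Dau \emph{et al.}~\cite{DM,Dau}. For $\ell$ exponential in $n$ or larger, the cut-set bound can be approached~\cite{YB,CV} or met~\cite{TYB}; the least $\ell$ needed to meet it is studied in~\cite{TYB,Fang,Li26}. Much less is known in between. Codes evaluated on subfields~\cite{LWJ} or on subspaces~\cite{Berman} have schemes of bandwidth $\Theta(n\ell/\log n)$ at constant rate. Guruswami and Jiang~\cite{GJ} reach bandwidth $O(\ell)$ when $\ell$ is about $n^{2/(1-R)}$. Their method, like that of~\cite{ZFF}, splits the nodes into $g>1/(1-R)$ groups, and for some group it saves a factor of at most $\ell^{1/g}$ per helper. At $\ell=n$ and $R>1/2$, for instance, these methods download $\Omega(n^{5/3})$ subsymbols, and \eqref{eq:known} gives only $\Omega(n)$. Dau \emph{et al.}~\cite{Dau} observed that their refinement of the Guruswami-Wootters bound seems loose when $n\ll q^\ell$, and asked for a better one.

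We show that nearly all of this gap can be removed by better constructions. For fixed $q$ and $R<1$ and \emph{every} $\ell\ge\log_q n$, we prove (Theorem~\ref{thm:all}) that
\[
B_q(n,k,\ell)\le (n+\ell)\,2^{O(\sqrt{\log n\log\log n})}.
\]
For $\ell\le n^{1-\varepsilon}$ divisible by a certain integer of size at most $\varepsilon\log_q n$, we prove (Theorem~\ref{thm:const}) that
\[
B_q(n,k,\ell)=O\big(n\log(2n/r)\big),
\]
even if the rate tends to one slowly. Thus a constant number of bits per helper can restore a symbol of $n^{1-\varepsilon}$ bits, and the Guruswami-Wootters bound remains tight up to a constant factor over fields of size $2^{n^{1-\varepsilon}}$. The check polynomials of~\cite{GW,Dau,Berman} have the form $\psi(x)/x$ with $\psi$ linearized. Ours are built from products of $t$ linearized polynomials, divided by $x^t$. The factors map the evaluation points into a small subspace, so their products have small rank at every helper. At the erased point we obtain all monomials of degree $t$ in the linear coefficients of the factors, and these can span a very large field.

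We also give an improved lower bound, which shows that $O(n+\ell)$ is not always achievable. For $R>1/2$, every $q$, and $\ell=\Theta(n)$, we prove (Theorem~\ref{thm:lower}) that
\[
B_q(n,k,\ell)=\Omega\big(n\log n/(\log\log n)^3\big).
\]
The same theorem and our second construction together show that the largest $\ell$ for which bandwidth $O(n)$ is possible over some base field is $n\,2^{-(\log n)^{1/2+o(1)}}$ (Corollary~\ref{cr:threshold}). The lower bound fails for $R<1/2$ (Remark~\ref{rm:half}). It also fails for general MDS array codes, which over large fields can have $\ell=r$ and bandwidth at most $2(n-1)$~\cite{GR}. In this respect it differs from \eqref{eq:known} and from the recent bounds of~\cite{LiuWu,Wu,ZLH}, which hold for all linear MDS array codes. Our results are asymptotic, and a subpolynomial gap between the upper and lower bounds remains (see Section~\ref{sec:conclusion}).

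Section~\ref{sec:pre} fixes the notation and recalls the repair framework. Section~\ref{sec:lower} proves the lower bound. The two constructions, which do not depend on Section~\ref{sec:lower}, appear in Sections~\ref{sec:all} and~\ref{sec:const}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}
\label{sec:pre}

\subsection{Definitions and Notations}

We write $[n]=\{1,\ldots,n\}$ and $[m,n]=\{m,\ldots,n\}$. Logarithms are binary unless a base is shown. Throughout, $F=\fql$, and dimensions are taken over $\fq$. For a set $A\subseteq F$ of $n$ evaluation points and $1\le k<n$, the Reed-Solomon code $\mathrm{RS}(A,k)$ consists of the vectors $(f(\alpha))_{\alpha\in A}$ with $f\in F[x]$ and $\deg f<k$. Its redundancy is $r=n-k$.

By a \emph{space} we mean a finite-dimensional $\fq$-subspace of $F[x]$. The product $VW$ of two spaces is the $\fq$-span of $\{gh: g\in V,\ h\in W\}$. Powers $V^t$ are defined accordingly, with $V^0=\fq$. For $\beta\in F$, the \emph{column space} of $V$ at $\beta$ is $V(\beta)=\{g(\beta):g\in V\}$. Clearly $\dim (VW)(\beta)\le\dim V(\beta)\cdot\dim W(\beta)$.

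Let $d_\beta(V,\mu)$ be the dimension of the image of $V$ modulo $(x-\beta)^\mu$, so that $d_\beta(V,1)=\dim V(\beta)$. We call $\mu\ge0$ an \emph{order of $V$ at $\beta$} if some nonzero $g\in V$ vanishes at $\beta$ with multiplicity exactly $\mu$. This happens precisely when $d_\beta(V,\mu+1)>d_\beta(V,\mu)$. If $J\subseteq F$ and all elements of $V$ have degree less than $\mu|J|$, then counting roots with multiplicity gives
\begin{equation}
\label{eq:count}
\dim V\le\sum_{\beta\in J}d_\beta(V,\mu).
\end{equation}

\subsection{Trace Repair Framework}

Up to fixed nonzero column multipliers, the dual codewords of $\mathrm{RS}(A,k)$ are the evaluations of the polynomials of degree less than $r$, called \emph{check polynomials}. Applying the trace from $F$ to $\fq$ to the corresponding parity checks expresses traces of the erased symbol through traces of the other symbols. This leads to the following description of linear repair.

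\begin{definition}
A \emph{repair space} for $\als\in A$ is a space $W$ of polynomials of degree less than $r$ with $W(\als)=F$. Its \emph{bandwidth} is $\sum_{\alpha\in A\setminus\{\als\}}\dim W(\alpha)$.
\end{definition}

\begin{lemma}[Guruswami-Wootters~\cite{GW}]
\label{lem:GW}
A repair space $W$ for $\als$ yields an $\fq$-linear scheme that recovers $f(\als)$ from $\dim W(\alpha)$ subsymbols of each other node $\alpha$. Conversely, an $\fq$-linear scheme for $f(\als)$ that downloads $B$ subsymbols yields a repair space of dimension $\ell$ and bandwidth at most $B$.
\end{lemma}

\begin{remark}
\label{rm:helpers}
Suppose that the elements of $W$ have degree at most $\Delta\le r-1$. We may multiply $W$ by a polynomial that vanishes at any chosen $r-1-\Delta$ helpers. Hence any $k+\Delta$ helpers suffice, with the same download from each.
\end{remark}

\subsection{Linearized Polynomials and Subspace Polynomials}

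A polynomial $\sum_i a_ix^{q^i}\in F[x]$ is called \emph{linearized}. It acts $\fq$-linearly on $F$. For an $\fq$-subspace $S\subseteq F$ of dimension $w$, the \emph{subspace polynomial} $L_S(x)=\prod_{s\in S}(x-s)$ is linearized, has kernel $S$, and has a nonzero coefficient of $x$~\cite[Ch.~3]{LN}. Its image $L_S(F)$ has dimension $\ell-w$. We need one consequence of Ore's division algorithm~\cite{Ore}.

\begin{lemma}
\label{lem:division}
If $P$ is linearized and $P(F)\subseteq L_S(F)$, then $P(x)=L_S(\psi(x))$ for some linearized $\psi\in F[x]$.
\end{lemma}
\begin{proof}
Every element of $F$ is a $q^w$-th power. A leading term $y^{q^w}x^{q^j}$ with $j\ge w$ is therefore removed by subtracting $L_S(yx^{q^{j-w}})$. Repeating this step gives $P(x)=L_S(\psi(x))+\rho(x)$ with $\psi,\rho$ linearized and $\deg\rho<q^w$. Since $\rho(F)\subseteq L_S(F)$, the kernel of $\rho$ has at least $q^w$ elements. So $\rho=0$.
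\end{proof}

\section{An Improved Lower Bound for Rates Above One Half}
\label{sec:lower}

Throughout this section, $\lambda=\log\log n$.

\begin{theorem}
\label{thm:lower}
For every $R\in(1/2,1)$ there are constants $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, $Rn\le k<n$, and $\lambda\le\Lambda\le c\sqrt{(\log n)/\lambda}$. Then for every prime power $q$ and every $\ell\ge n2^{-\Lambda}$,
\[
B_q(n,k,\ell)\ \ge\ c\,\frac{n\log n}{\Lambda\lambda^2}.
\]
\end{theorem}

When $R>1/2$, a product of two check polynomials is still determined by its values on $A$. Low bandwidth therefore forces the product of two repair spaces to have small dimension. We deduce that the powers of a suitable part of one repair space grow slowly, and yet have very many orders at some node $\beta$. Multiplying by the repair space of $\beta$ turns each order into $\ell$ dimensions, and comparing the two estimates gives the bound.

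The first lemma is the linear version of Petridis' argument~\cite{Petridis}, due to Lecouvey~\cite{Lecouvey}. We include its short proof.

\begin{lemma}
\label{lem:petridis}
Let $V,W$ be nonzero spaces with $\dim(VW)\le K\dim V$. Then $\dim(WZ)\le K\dim(VZ)$ for every space $Z$, and $\dim W^t\le K^t\dim V$ for every $t\ge1$.
\end{lemma}
\begin{proof}
Choose a nonzero subspace $X\subseteq V$ that minimizes $K_0=\dim(XW)/\dim X$. Then $K_0\le K$. We show by induction on $\dim Z$ that $\dim(XWZ)\le K_0\dim(XZ)$. Write $Z=Z'\oplus\fq h$ and let $X'=\{g\in X: gh\in XZ'\}$. Then $\dim(XZ)=\dim(XZ')+\dim X-\dim X'$. As $X'Wh\subseteq XWZ'\cap XWh$,
\[
\dim(XWZ)\le\dim(XWZ')+\dim(XW)-\dim(X'W)\le K_0\big(\dim(XZ')+\dim X-\dim X'\big),
\]
which completes the induction. Hence $\dim(WZ)\le\dim(XWZ)\le K\dim(VZ)$, and $\dim W^t\le\dim(XW^t)\le K^t\dim X$.
\end{proof}

\begin{lemma}
\label{lem:separate}
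Let $Y$ be a space.
\begin{itemize}
\item[(a)] If $Y$ has $N$ distinct orders at $\beta$ and $W$ is a space with $W(\beta)=F$, then $\dim(YW)\ge N\ell$.
\item[(b)] Let $\beta_i\in F$, $\mu_i\ge1$, and $f_i\in F[x]$ for $i\in[N]$. Suppose that $f_i(\beta_i)\ne0$ and that $(x-\beta_j)^{\mu_j}$ divides $f_i$ whenever $j<i$. Then $\dim\sum_i f_iY\ge\sum_i d_{\beta_i}(Y,\mu_i)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $g\in Y$ has multiplicity $\mu$ at $\beta$, then the elements of $gW$ are divisible by $(x-\beta)^\mu$, and their coefficients of $(x-\beta)^\mu$ range over $F$. So $d_\beta(YW,\mu+1)-d_\beta(YW,\mu)\ge\ell$. Summing over the orders gives (a).

For (b), put $Y_i=\sum_{j\ge i}f_jY$ and reduce modulo $(x-\beta_i)^{\mu_i}$. Then $Y_{i+1}$ maps to zero and $f_i$ maps to a unit. So $\dim Y_i-\dim Y_{i+1}\ge d_{\beta_i}(Y,\mu_i)$.
\end{proof}

The next two lemmas concern a space $V$ of dimension $D\ge1$, a nonempty set $J\subseteq F$, and real numbers $0<\delta<1/2$, $b\ge1$, and $K\ge2$ with the following properties.
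\begin{itemize}
\item[(P1)] Every element of $V$ has degree at most $\delta|J|$.
\item[(P2)] $1\le\dim V(\beta)\le b$ for every $\beta\in J$.
\item[(P3)] For every $I\subseteq J$, the elements of $V$ that vanish on $I$ form a subspace of codimension at least $D|I|/|J|$.
\item[(P4)] $b^2|J|\le KD$.
\end{itemize}
By \eqref{eq:count}, these properties give $\dim V^2\le b^2|J|\le KD$. Lemma~\ref{lem:petridis} then yields
\begin{equation}
\label{eq:plunnecke}
\dim V^t\le K^tD\qquad\text{for all }t\ge1.
\end{equation}
For large $t$ we can do much better by counting roots with multiplicity, as in Stepanov's method (see~\cite[Ch.~6]{LN}).

\begin{lemma}
\label{lem:growth}
Under (P1)--(P4), there is a constant $C$ depending only on $\delta$ such that
\[
\log\big(\dim V^t/D\big)\le C(\log t)(\log K+b\log t)\qquad\text{for all }t\ge2.
\]
\end{lemma}
\begin{proof}
Let $\mu=\lfloor\delta t\rfloor+1\le t$ and $h(\beta)=d_\beta(V^\mu,\mu)$. For $\beta\in J$, write $V=V_0\oplus V_1$, where $V_0$ consists of the elements that vanish at $\beta$. Then $\dim V_1\le b$ and $V^t=\sum_{i=0}^tV_1^{t-i}V_0^i$. The terms with $i\ge\mu$ vanish modulo $(x-\beta)^\mu$, and the other terms lie in $V_1^{t-\mu}V^\mu$. Counting monomials in a basis of $V_1$ gives $\dim V_1^{t-\mu}\le t^b$. Thus $d_\beta(V^t,\mu)\le t^bh(\beta)$. The elements of $V^t$ have degree at most $\delta t|J|<\mu|J|$, so \eqref{eq:count} gives
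\begin{equation}
\label{eq:up}
\dim V^t\le t^b\sum_{\beta\in J}h(\beta).
\end{equation}

List $J$ as $\beta_1,\beta_2,\ldots$ so that $h(\beta_i)$ is nonincreasing. Let $U_i$ be the subspace of $V$ that vanishes at $\beta_1,\ldots,\beta_i$, with $U_0=V$, and let $I=\{i:U_i\ne U_{i-1}\}$. By (P2), each step lowers the dimension by at most $b$. By (P3) and (P4), it follows that $|I\cap[i]|\ge iD/(b|J|)\ge i/K$ for every $i\le|J|$. Summation by parts gives
\[
\sum_{i\in I}h(\beta_i)\ge\frac1K\sum_{\beta\in J}h(\beta).
\]
For $i\in I$, pick $f_i\in U_{i-1}\setminus U_i$. Lemma~\ref{lem:separate}(b), applied to the polynomials $f_i^\mu$ and the space $V^\mu$, shows that the left-hand side is at most $\dim V^{2\mu}$. Together with \eqref{eq:up}, this gives
\[
\dim V^t\le Kt^b\dim V^{2\lfloor\delta t\rfloor+2}.
\]
If $t>t_0:=4/(1-2\delta)$, then $2\lfloor\delta t\rfloor+2<(\delta+\frac12)t$. After $O(\log t)$ applications of the last inequality the exponent is therefore at most $t_0$, and we finish with \eqref{eq:plunnecke}.
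\end{proof}

\begin{lemma}
\label{lem:orders}
Under (P1)--(P4) and $D>b$, there is a point $\beta\in J$ at which $V$ has positive orders $o_1,\ldots,o_M$ with $o_{s+1}\ge2o_s$ for all $s<M$, where
\[
M\ge\frac{\log(D/b)}{6\log K}.
\]
\end{lemma}
\begin{proof}
For $\beta\in J$ and real $y$ with $b\le y<D$, let $\mu_\beta(y)$ be the largest $\mu$ with $d_\beta(V,\mu)\le y$. It is a positive order of $V$ at $\beta$, and it is nondecreasing in $y$. Call $\beta$ \emph{$y$-bad} if $d_\beta(V,2\mu_\beta(y))>K^3y$.

We claim that at most $\delta|J|$ points are $y$-bad. Suppose otherwise, and let $N=\lceil D/y\rceil$. For $i=1,\ldots,N$, first choose a nonzero $f_i\in V$ that is divisible by $(x-\beta_j)^{\mu_{\beta_j}(y)}$ for all $j<i$. This is possible because it imposes at most $(i-1)y<D$ linear conditions. Then choose a $y$-bad point $\beta_i$ with $f_i(\beta_i)\ne0$, which exists by (P1). Lemma~\ref{lem:separate}(b), applied to the polynomials $f_i^2$ and the space $V$, gives $\dim V^3>NK^3y\ge K^3D$. This contradicts \eqref{eq:plunnecke}.

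Now let $M_0=\lceil\log(D/b)/(3\log K)\rceil$ and $y_s=bK^{3s}<D$ for $s\in[0,M_0-1]$. By the claim and averaging, there is a point $\beta$ that is not $y_s$-bad for at least $M_0/2$ indices $s$. If $s<s'$ are two such indices, then $\mu_\beta(y_{s'})\ge\mu_\beta(y_{s+1})\ge2\mu_\beta(y_s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eta=2R-1$, so that $2r\le(1-\eta)n$. Let $B=B_q(n,k,\ell)$. By Lemma~\ref{lem:GW}, there are an evaluation set $A$ and, for each $\alpha\in A$, a repair space $W_\alpha$ of dimension $\ell$ and bandwidth at most $B$. Put $b=8B/(\eta n)$. Then $b\ge1$ because $B\ge k$. We may assume that $b\le\log n$, as otherwise the bound holds with $c\le\eta/8$. The set
\[
J_\alpha=\{\beta\in A\setminus\{\alpha\}:\dim W_\alpha(\beta)\le b\}
\]
omits at most $1+\eta n/8\le\eta n/4$ points of $A$. Hence $r\le\delta|J_\alpha|$, where $\delta=(1-\eta)/(2-\eta/2)<1/2$.

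\textbf{Step 1: A space satisfying (P1)--(P4).}
Fix $\alpha\in A$. For a nonzero subspace $Y\subseteq W_\alpha$, let $\supp(Y)=\{\beta\in J_\alpha:Y(\beta)\ne0\}$. This set has more than $|J_\alpha|-r\ge n/4$ elements. Choose $Y$ to maximize $\dim Y/|\supp(Y)|$, and put $J=\supp(Y)$ and $D=\dim Y$. Comparing with $W_\alpha$ gives $D/|J|\ge\ell/n$, so $\ell/4\le D\le\ell$.

Let $Z=J_\alpha\setminus J$, and let $V$ be obtained by dividing the elements of $Y$ by $\prod_{\beta\in Z}(x-\beta)$. The elements of $V$ have degree at most $r-1-|Z|\le\delta|J|$, which is (P1). Property (P2) is immediate. The elements of $Y$ that vanish on a set $I\subseteq J$ form a subspace supported in $J\setminus I$. By the choice of $Y$, it has dimension at most $D(|J|-|I|)/|J|$, which gives (P3). Finally, $b^2|J|/D\le(\log n)^22^\Lambda\le2^{3\Lambda}$, so (P4) holds with $K=2^{3\Lambda}$.

\textbf{Step 2: Many orders.}
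For large $n$ we have $D/b\ge\sqrt n$. Lemma~\ref{lem:orders} gives a point $\beta\in J$ and orders $o_1,\ldots,o_M$ with
\begin{equation}
\label{eq:M}
M\ge\frac{\log n}{36\Lambda}.
\end{equation}
Since $2^{M-1}\le o_M<n/2$, we also have $M\le\log n$. Each $o_s$ exceeds the sum of its predecessors, so the $2^M$ subset sums are distinct. By (P2), zero is an order of $V$ at $\beta$ as well. Every subset sum is therefore an order of $V^M$ at $\beta$, and Lemma~\ref{lem:separate}(a) gives
\begin{equation}
\label{eq:many}
\dim(V^MW_\beta)\ge2^M\ell\ge2^MD.
\end{equation}

\textbf{Step 3: Comparison.}
The elements of $VW_\beta$ have degree less than $2r-|Z|$, while $|J\cap J_\beta|\ge n-\eta n/2-|Z|\ge2r-|Z|$. So \eqref{eq:count} gives $\dim(VW_\beta)\le b^2|J|\le KD$. By Lemma~\ref{lem:petridis}, $\dim(V^MW_\beta)\le K\dim V^{M+1}$. Combining this with \eqref{eq:many} and Lemma~\ref{lem:growth}, we obtain $M=O(\lambda(\Lambda+b\lambda))$. By \eqref{eq:M}, there is a constant $C'$ depending only on $R$ such that
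\[
\log n\le C'\Lambda^2\lambda+C'b\Lambda\lambda^2 .
\]
If $c^2\le1/(2C')$, the first term is at most $\frac12\log n$. Then $b\ge(\log n)/(2C'\Lambda\lambda^2)$. As $B=\eta nb/8$, the theorem holds for all sufficiently small $c$.
\end{proof}

The two extreme choices of $\Lambda$ give the following.

\begin{corollary}
\label{cr:lower}
Fix $R>1/2$ and let $k\ge Rn$. The following hold uniformly in $q$.
\begin{itemize}
\item[(a)] If $\ell\ge n/\log n$, then $B_q(n,k,\ell)=\Omega\big(n\log n/(\log\log n)^3\big)$.
\item[(b)] If $B_q(n,k,\ell)=O(n)$, then $\ell\le n\,2^{-\Omega(\sqrt{\log n/\log\log n})}$.
\end{itemize}
\end{corollary}

\begin{remark}
\label{rm:half}
The threshold $1/2$ cannot be lowered, as the subfield method of~\cite{TYB,GJ} shows. Let $k\le Rn$ with $R<1/2$, let $q\ge n$ and $\ell=\lfloor n/2\rfloor-k+1=\Theta(n)$, and write $F=\fq(\theta)$. Place half of the evaluation points in $\fq$ and the others in $\theta+\fq$. By Remark~\ref{rm:helpers}, a node in $\theta+\fq$ is repaired through $1,x,\ldots,x^{\ell-1}$ by $k+\ell-1$ helpers in $\fq$, each sending one subsymbol. The powers of $x-\theta$ do the same for a node in $\fq$. So $B_q(n,k,\ell)=k+\ell-1$.
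\end{remark}

\section{Repair Schemes for Every Subpacketization}
\label{sec:all}

We need an evaluation set together with several low-degree linearized polynomials that map it into a small subspace and have prescribed linear coefficients. Berman \emph{et al.}~\cite{Berman} use such polynomials with $\ell$ independent linear coefficients, which forces the subspace to be large. We prescribe only a few coefficients and generate the others by multiplication.

\begin{lemma}
\label{lem:key}
Let $S\subseteq F$ be an $\fq$-subspace of dimension $w\ge1$, let $\gamma_0,\ldots,\gamma_a\in F$, and let $(a+1)w\le m\le\ell$. Then there are an $m$-dimensional $\fq$-subspace $E\subseteq F$, a nonzero $\kappa\in F$, and linearized polynomials $\psi_0,\ldots,\psi_a\in F[x]$ such that, for every $i$,
\[
\deg\psi_i\le q^{m-w},\qquad \psi_i(E)\subseteq S,\qquad \psi_i(x)\equiv\kappa\gamma_ix\pmod{x^2}.
\]
\end{lemma}
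\begin{proof}
Each of the $a+1$ subspaces $\{y\in F:\gamma_iy\in L_S(F)\}$ has codimension at most $w$. Their intersection therefore contains a subspace $U$ of dimension $\ell-m$. By Lemma~\ref{lem:division}, we can write $x^{q^\ell}-x=L_U(L(x))$ with $L$ linearized. Then $L$ has degree $q^m$, its coefficient of $x$ is nonzero, and $L(F)\subseteq U$. So the kernel $E$ of $L$ in $F$ has dimension exactly $m$.

As $\gamma_iL(F)\subseteq L_S(F)$, Lemma~\ref{lem:division} also gives linearized polynomials $\psi_i$ with $\gamma_iL(x)=L_S(\psi_i(x))$. Comparing degrees gives the first property, and evaluating on $E$ gives the second. The third holds with $\kappa$ equal to the ratio of the coefficients of $x$ in $L$ and in $L_S$.
\end{proof}

\textbf{Construction I.}
Let $a,w\ge1$, $u\ge2$, and $m$ be integers with $(a+1)w\le m\le\ell$, and put $t=a(u-1)$. Write $F=\fq(\theta)$. Apply Lemma~\ref{lem:key} to
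\[
S=\spn\{1,\theta,\ldots,\theta^{w-1}\},\qquad\gamma_0=1,\qquad\gamma_i=\theta^{u^{i-1}}\quad(i\in[a]),
\]
and let $A$ be any subset of $E$. For $j\in[0,u^a-1]$ with base-$u$ expansion $j=\sum_{i=1}^aj_iu^{i-1}$, set
\[
P_j=\psi_0^{\,t-j_1-\cdots-j_a}\,\psi_1^{j_1}\cdots\psi_a^{j_a}.
\]
Write each $i\in[0,\ell-1]$ as $i=hu^a+j$ with $j\in[0,u^a-1]$. To repair the node $\als\in A$, use
\[
g_i(x)=\theta^{hu^a}\,P_j(x-\als)/(x-\als)^t,\qquad i\in[0,\ell-1].
\]

Base-$u$ expansions of exponents were used in a different way by Ye and Barg~\cite{YB}, who took the elements $\theta^{u^{i-1}}$ as evaluation points.

\begin{lemma}
\label{lem:I}
The following statements hold for Construction~I.
\begin{itemize}
\item[(a)] Each $g_i$ is a polynomial of degree at most $t(q^{m-w}-1)$.
\item[(b)] $g_i(\als)=\kappa^t\theta^i$ for every $i\in[0,\ell-1]$. These values form a basis of $F$.
\item[(c)] For $\alpha\in A\setminus\{\als\}$, the values $g_i(\alpha)$ span a subspace of dimension at most $\lceil\ell/u^a\rceil\,(t(w-1)+1)$.
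\end{itemize}
In particular, the $g_i$ span a repair space for $\als$ whenever $r>t(q^{m-w}-1)$.
\end{lemma}
\begin{proof}
The polynomial $P_j$ is a product of $t$ factors $\psi_i$. So it has degree at most $tq^{m-w}$, it is divisible by $x^t$, and its coefficient of $x^t$ is $\kappa^t\gamma_1^{j_1}\cdots\gamma_a^{j_a}=\kappa^t\theta^j$. This proves (a) and (b).

For (c), note that $\alpha-\als\in E$. Hence $P_j(\alpha-\als)$ is a product of $t$ elements of $S$, and it lies in $\spn\{1,\theta,\ldots,\theta^{t(w-1)}\}$. The factor $(\alpha-\als)^{-t}$ is common to all $g_i(\alpha)$, and $h$ takes $\lceil\ell/u^a\rceil$ values.
\end{proof}

\begin{theorem}
\label{thm:all}
Fix a prime power $q$ and $R\in(0,1)$. For all sufficiently large $n$, all $k\le Rn$, and all $\ell\ge\log_qn$,
\[
B_q(n,k,\ell)\le(n+\ell)\,2^{O(\sqrt{\log n\log\log n})},
\]
where the implied constant depends only on $q$ and $R$. If moreover $\ell\le n^{1-\varepsilon}$ for a fixed $\varepsilon\in(0,1)$, then $B_q(n,k,\ell)\le n(\log n)^{O(1/\varepsilon)}$.
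\end{theorem}
\begin{proof}
Let $\delta=1-R$ and $m=\lceil\log_qn\rceil\le\ell$. For a value of $w$ chosen below, use Construction~I with $|A|=n$ and
\[
a=\lfloor m/w\rfloor-1,\qquad u=\lfloor\delta q^{w-1}/a\rfloor+1.
\]
Both of our choices of $w$ give $a\ge1$ and $u\ge2$ for large $n$. We have $t\le\delta q^{w-1}$, so $tq^{m-w}\le\delta q^{m-1}<r$. By Lemmas~\ref{lem:GW} and~\ref{lem:I},
\[
B_q(n,k,\ell)\le n\lceil\ell/u^a\rceil\,wq^w\le\Big(n+\ell\,\frac{n}{u^a}\Big)wq^w .
\]
Since $u\ge\delta q^{w-1}/a$ and $aw\ge m-2w$,
\[
\log(n/u^a)\le2w\log q+a\log(qa/\delta).
\]
For $w=\lceil\sqrt{m\log m}\rceil$, both this quantity and $\log(wq^w)$ are $O(\sqrt{m\log m})$. This proves the first bound. For $w=\lceil(2/\varepsilon)\log m\rceil$, we get $\log(n/u^a)\le(\varepsilon/2+o(1))m\le\varepsilon\log n$. Then $u^a\ge\ell$ and $wq^w=m^{O(1/\varepsilon)}$, which proves the second bound.
\end{proof}

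Over a growing base field, Construction~I also gives the exact leading term.

\begin{corollary}
\label{cr:exact}
Fix $a\ge1$ and $R\in(0,1)$. Let $q\to\infty$, $n=q^{a+1}$, $k=\lfloor Rn\rfloor$, and $a+1\le\ell=o\big(n^{a/(a+1)}\big)$. Then $B_q(n,k,\ell)=(1+o(1))k$.
\end{corollary}
\begin{proof}
Take $w=1$, $m=a+1$, and $u=\lceil\ell^{1/a}\rceil=o(q)$. By Lemma~\ref{lem:I}, the check polynomials have degree $o(n)$ and each helper sends at most one subsymbol. By Remark~\ref{rm:helpers}, $k+o(n)$ helpers suffice. The lower bound follows from \eqref{eq:known}.
\end{proof}

\begin{example}
With two factors and $S=\fq$, the method can be written out directly. Let $\ell\ge2$, $A=\fq+\theta\fq$, and
\[
\psi_0(x)=\frac{x^q-x}{\theta^q-\theta},\qquad\psi_1(x)=x-\theta\psi_0(x).
\]
At a point $s+s'\theta\in A$ these polynomials take the values $s'$ and $s$. The ratio of their linear coefficients is $-\theta^q$, which generates $F$ over $\fq$. The polynomials $\psi_0^{\ell-1-i}\psi_1^i/x^{\ell-1}$, $i\in[0,\ell-1]$, therefore have rank $\ell$ at $0$ and rank one at every other point of $A$. Their degree is $(\ell-1)(q-1)$, and their translates serve the other nodes. For $q=256$ and $\ell=65$, this gives a code of length $2^{16}$ and rate $3/4$ whose $520$-bit symbols are repaired with $8$ bits per helper. For the same parameters, the scheme of~\cite{Dau} uses $506$ bits per helper, and the condition in~\cite{Berman} requires at least $65$.
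\end{example}

\section{Repair Schemes with Constant Download per Helper}
\label{sec:const}

In Construction~I, the degree constraint forces the size of $S$ to grow with the number of factors. We now take $S$ to be a large subfield and use a trace to bring the values down to a small one.

\begin{theorem}
\label{thm:const}
Fix a prime power $q$ and $\varepsilon\in(0,1)$. There are constants $c,C>0$ such that the following holds for all sufficiently large $n$ and all $r$ with $n^{1-c}\le r<n$. There is a positive integer $\ell_0\le\varepsilon\log_qn$ such that
\[
B_q(n,n-r,\ell)\le Cn\log(2n/r)
\]
for every multiple $\ell$ of $\ell_0$ with $\log_qn\le\ell\le n^{1-\varepsilon}$. Each helper sends at most $C\log(2n/r)$ subsymbols.
\end{theorem}

By \eqref{eq:known}, this is optimal up to a constant factor whenever the rate is bounded away from zero. Two difficulties arise in the proof. First, a trace must not increase the degree too much. We achieve this by using exponents whose digits are all small, as in the classical theory of BCH and polynomial codes~\cite{KLP}. Second, the conjugate terms of the trace might reduce the rank at the erased point. We introduce an extra factor that makes all but one of these terms vanish there.

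Our exponents no longer form an interval, so we need another way to choose the $\gamma_i$. For the set of all monomials of a given degree, a result of the following type appears in~\cite{AGR}.

\begin{lemma}
\label{lem:basis}
Let $\F_Q$ be a subfield of $F$ with $[F:\F_Q]=N$. Let $M_1,\ldots,M_N$ be distinct monomials in $a$ variables, with all exponents less than $Q$. Then there is a point $\gamma\in F^a$ such that $M_1(\gamma),\ldots,M_N(\gamma)$ is an $\F_Q$-basis of $F$.
\end{lemma}
\begin{proof}
Consider the polynomial $\det\big(M_j^{Q^{i-1}}\big)_{i,j\in[N]}$. The base-$Q$ digits of the exponents in a term of its expansion determine the permutation that produced the term. So no terms cancel, and the polynomial is nonzero. Its degree in each variable is less than $Q^N=|F|$, so it is nonzero at some $\gamma\in F^a$. By Moore's determinant criterion~\cite[Cor.~2.38]{LN}, the elements $M_j(\gamma)$ form a basis.
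\end{proof}

\textbf{Construction II.}
Let $a,e,u,v,m$ be positive integers, and put
\[
z=q^v,\qquad w=ve,\qquad Q=z^e=q^w,\qquad t=a(u-1)+1,\qquad T=t\,\frac{Q-1}{z-1}.
\]
Assume that
\begin{equation}
\label{eq:conditions}
2w\mid\ell,\qquad(a+2)w\le m\le\ell,\qquad u\le z,\qquad\ell/w\le u^{ae}.
\end{equation}
In particular, $\F_z\subseteq\F_Q\subseteq\F_{Q^2}\subseteq F$. Let $\mathcal R$ be the polynomial ring over $\F_Q$ in the variables $X_{i,s}$, $i\in[a+1]$, $s\in[0,e-1]$. The variables with second index $s$ form the $s$-th \emph{block}. Let $\sigma$ be the ring automorphism of $\mathcal R$ that raises coefficients to the power $z$ and sends $X_{i,s}$ to $X_{i,(s+1)\bmod e}$. Given $\gamma_1,\ldots,\gamma_{a+1}\in F$, let $\ev\colon\mathcal R\to F$ be the substitution $X_{i,s}\mapsto\gamma_i^{z^s}$.

\begin{itemize}
\item \textbf{Step 1.} Let $\mathcal M$ be the $\F_Q$-span of the $u^{ae}$ monomials in the variables $X_{i,s}$ with $i\le a$ whose exponents are all less than $u$. Since $u\le z$, the substitution $X_{i,s}\mapsto y_i^{z^s}$ turns them into distinct monomials in $y_1,\ldots,y_a$ with exponents less than $Q$. By Lemma~\ref{lem:basis}, choose $\gamma_1,\ldots,\gamma_a$ so that $\ev(\mathcal M)=F$.

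\item \textbf{Step 2.} Choose $\gamma_{a+1}=\xi\in\F_{Q^2}\setminus\F_Q$. There are $\zeta_0,\zeta_1\in\F_Q$ with
\begin{equation}
\label{eq:xi}
\xi^{Q/z}=\zeta_0+\zeta_1\xi^Q,
\end{equation}
and $\zeta_1\ne0$ because $\xi^{Q/z}\notin\F_Q$. Set $\pi=X_{a+1,e-1}-\zeta_0-\zeta_1X_{a+1,0}\in\mathcal R$.

\item \textbf{Step 3.} Apply Lemma~\ref{lem:key} to $S=\F_Q$ and $\gamma_0=1,\gamma_1,\ldots,\gamma_{a+1}$. This gives $E$, $\kappa$, and $\psi_0,\ldots,\psi_{a+1}$. Let $A$ be any subset of $E$.

\item \textbf{Step 4.} On the elements of $\mathcal R$ of degree at most $t$ in each block, define an $\F_Q$-linear map $\Phi$ into $F[x]$ by
\[
\Phi\Big(\prod_{s=0}^{e-1}\prod_{i=1}^{a+1}X_{i,s}^{j_{i,s}}\Big)=\prod_{s=0}^{e-1}\prod_{i=0}^{a+1}\psi_i^{\,j_{i,s}z^s},\qquad\text{where } j_{0,s}=t-\sum_{i=1}^{a+1}j_{i,s}.
\]
For $h\in\mathcal M$, the element $\pi h$ and its images under the powers of $\sigma$ have degree at most $t$ in each block. To repair the node $\als\in A$, use
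\[
g_h(x)=\frac{P_h(x-\als)}{(x-\als)^T},\qquad P_h=\sum_{s=0}^{e-1}\Phi\big(\sigma^s(\pi h)\big),\qquad h\in\mathcal M.
\]
\end{itemize}

\begin{lemma}
\label{lem:II}
In Construction~II, the set $W=\{g_h:h\in\mathcal M\}$ is a vector space over $\F_z$, and the following statements hold.
\begin{itemize}
\item[(a)] Each $g_h$ is a polynomial of degree less than $tq^m/(z-1)$.
\item[(b)] $W(\als)=F$.
\item[(c)] $W(\alpha)\subseteq(\alpha-\als)^{-T}\F_z$ for every $\alpha\in A\setminus\{\als\}$.
\end{itemize}
In particular, if $r\ge tq^m/(z-1)$, then every node has an $\F_z$-linear repair scheme in which each helper sends at most one element of $\F_z$.
\end{lemma}
\begin{proof}
The maps $\sigma$ and $\Phi$ are $\F_z$-linear, so $W$ is an $\F_z$-space. Let $p\in\mathcal R$ have degree at most $t$ in each block. Then $\Phi(p)$ is a linear combination of products of exactly $T$ factors $\psi_i$. By Lemma~\ref{lem:key},
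\begin{equation}
\label{eq:Phi}
\deg\Phi(p)\le Tq^m/Q<tq^m/(z-1),\qquad\Phi(p)\equiv\kappa^T\ev(p)\,x^T\pmod{x^{T+1}}.
\end{equation}
This proves (a).

By \eqref{eq:xi}, $\ev(\pi)=\zeta_1(\xi^Q-\xi)\ne0$. For $s\in[e-1]$, raise \eqref{eq:xi} to the power $Qz^s$. As $\xi^{Q^2}=\xi$ and $\zeta_0,\zeta_1\in\F_Q$, we obtain
\[
\ev(\sigma^s\pi)=\xi^{z^{s-1}}-\zeta_0^{z^s}-\zeta_1^{z^s}\xi^{z^s}=0.
\]
Since $\sigma$ and $\ev$ are multiplicative, \eqref{eq:Phi} gives $g_h(\als)=\kappa^T\ev(\pi)\ev(h)$. Now (b) follows from $\ev(\mathcal M)=F$.

For $y\in E$, all values $\psi_i(y)$ lie in $\F_Q$, so $\psi_i(y)^{z^e}=\psi_i(y)$. It follows that $\Phi(p)(y)\in\F_Q$ and $\Phi(\sigma p)(y)=\big(\Phi(p)(y)\big)^z$. Therefore $P_h(y)=\tr_{\F_Q/\F_z}\big(\Phi(\pi h)(y)\big)\in\F_z$. Taking $y=\alpha-\als$ gives (c). The last assertion is Lemma~\ref{lem:GW} over the base field $\F_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
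Let $\delta=r/n$ and $m=\lceil\log_qn\rceil$. Use Construction~II with $|A|=n$ and
\[
a=\Big\lceil\frac8\varepsilon\Big\rceil,\qquad v=\Big\lceil\frac4\varepsilon\log_q\frac{4aq}{\delta}\Big\rceil,\qquad u=\big\lceil z^{1-\varepsilon/4}\big\rceil,\qquad e=\Big\lfloor\frac{m}{(a+2)v}\Big\rfloor.
\]
Then $v\le C\log(2n/r)$ for a constant $C$ depending only on $q$ and $\varepsilon$. If $c$ is small enough and $n$ is large, the assumption $r\ge n^{1-c}$ gives $av\le\varepsilon m/4$. In particular, $e\ge1$. Put $\ell_0=2w\le2m/(a+2)\le\varepsilon\log_qn$.

The choice of $v$ gives $z^{\varepsilon/4}\ge4aq/\delta$. Hence $u\le2z^{1-\varepsilon/4}\le\delta z/(2aq)\le z$ and $t\le au\le\delta(z-1)/q$. It follows that $tq^m/(z-1)\le\delta q^{m-1}<r$. Moreover,
\[
\log_qu^{ae}\ge\Big(1-\frac\varepsilon4\Big)aw\ge\Big(1-\frac\varepsilon4\Big)\Big(\frac{am}{a+2}-av\Big)\ge\Big(1-\frac\varepsilon4\Big)\Big(1-\frac\varepsilon2\Big)m\ge(1-\varepsilon)m,
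\]
so $u^{ae}\ge n^{1-\varepsilon}\ge\ell$. Thus all conditions in \eqref{eq:conditions} hold. By Lemma~\ref{lem:II}, each helper sends at most one element of $\F_z$, which amounts to $v$ subsymbols.
\end{proof}

Finally, we combine Construction~II with the lower bound of Section~\ref{sec:lower}.

\begin{corollary}
\label{cr:threshold}
Fix $R\in(1/2,1)$ and $C_0\ge1$, and let $k=\lceil Rn\rceil$. Let $\ell^*(n)$ be the largest $\ell$ such that $B_q(n,k,\ell)\le C_0n$ for some prime power $q$. Then
\[
\Omega\Big(\sqrt{\log n/\log\log n}\Big)\ \le\ \log\frac{n}{\ell^*(n)}\ \le\ O\Big(\sqrt{\log n\log\log n}\Big).
\]
\end{corollary}
\begin{proof}
The first inequality is Corollary~\ref{cr:lower}(b). For the second, let $\delta=r/n$ and $m=\lceil\log n\rceil$. Use Construction~II with $q=2$, $e=1$, and
\[
v=\big\lceil\sqrt{m\log m}\big\rceil,\qquad a=\lfloor m/v\rfloor-2,\qquad u=\Big\lfloor\frac{\delta(z-1)}{2a}\Big\rfloor,\qquad N=2\lfloor u^a/2\rfloor,\qquad\ell=vN.
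\]
For large $n$, the conditions \eqref{eq:conditions} hold and $t2^m/(z-1)\le\delta2^{m-1}<r$. Since $[F:\F_z]=N$, Lemma~\ref{lem:II} gives $B_z(n,k,N)\le n-1$. As $av\ge m-3v$ and $u=\Theta(2^v/a)$, we have $\log(n/N)\le3v+O(a\log a)=O(\sqrt{m\log m})$.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

Over any fixed base field, the optimal linear repair bandwidth of constant-rate Reed-Solomon codes is $(n+\ell)n^{o(1)}$ at every subpacketization $\ell$. It is $\Theta(n)$ for suitably divisible $\ell\le n^{1-\varepsilon}$, and for rates above $1/2$ it exceeds $n+\ell$ by an unbounded factor at $\ell=\Theta(n)$.

Several questions remain open. At $\ell=n$ and $R>1/2$, we have only shown that the ratio of the bandwidth to $n$ lies between $(\log n)^{1-o(1)}$ and $2^{O(\sqrt{\log n\log\log n})}$. The obstacle to a stronger lower bound by our method is the factor $t^b$ in \eqref{eq:up}. We do not know whether the divisibility condition in Theorem~\ref{thm:const} can be removed, or whether a constant number of \emph{bits} per helper can suffice when $\ell=n^{1-o(1)}$. Our lower bound applies to linear schemes only, and its extension to nonlinear repair is also open.

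\begin{thebibliography}{99}

\bibitem{Dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{GW} V.~Guruswami and M.~Wootters, ``Repairing Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~9, 2017.

\bibitem{DM} H.~Dau and O.~Milenkovic, ``Optimal repair schemes for some families of full-length Reed-Solomon codes,'' in \emph{Proc. IEEE ISIT}, 2017.

\bibitem{Dau} H.~Dau, D.~T. Xinh, H.~M. Kiah, T.~T. Luong, and O.~Milenkovic, ``Repairing Reed-Solomon codes via subspace polynomials,'' arXiv:2007.15253, 2020.

\bibitem{YB} M.~Ye and A.~Barg, ``Explicit constructions of MDS array codes and RS codes with optimal repair bandwidth,'' in \emph{Proc. IEEE ISIT}, 2016.

\bibitem{CV} A.~Chowdhury and A.~Vardy, ``Improved schemes for asymptotically optimal repair of MDS codes,'' arXiv:1710.01867, 2017.

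\bibitem{TYB} I.~Tamo, M.~Ye, and A.~Barg, ``The repair problem for Reed-Solomon codes: Optimal repair of single and multiple erasures with almost optimal node size,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~5, 2019.

\bibitem{Fang} W.~Fang, J.~Qiu, S.-T. Xia, and F.-W. Fu, ``The minimum subpacketization of Reed-Solomon codes with linear repair achieving the cut-set bound,'' arXiv:2610.37522, 2026.

\bibitem{Li26} Y.~Li, ``Minimum extension degrees for Reed-Solomon codes: Exact values and a quadratic transition,'' arXiv:2610.34377, 2026.

\bibitem{LWJ} W.~Li, Z.~Wang, and H.~Jafarkhani, ``On the sub-packetization size and the repair bandwidth of Reed-Solomon codes,'' arXiv:1806.00496, 2018.

\bibitem{Berman} A.~Berman, S.~Buzaglo, A.~Dor, Y.~Shany, and I.~Tamo, ``Repairing Reed-Solomon codes evaluated on subspaces,'' arXiv:2012.11166, 2020.

\bibitem{GJ} V.~Guruswami and H.~Jiang, ``Near-optimal repair of Reed-Solomon codes with low sub-packetization,'' arXiv:1907.03931, 2019.

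\bibitem{ZFF} W.~Zhao, F.-W. Fu, and X.~Fu, ``A partial-exclusion repair scheme for MDS codes,'' arXiv:2603.12585, 2026.

\bibitem{GR} V.~Guruswami and A.~S. Rawat, ``MDS code constructions with small sub-packetization and near-optimal repair bandwidth,'' in \emph{Proc. ACM-SIAM SODA}, 2017.

\bibitem{LiuWu} H.~Liu and H.~Wu, ``Linear exact repair in MDS array codes: A general lower bound and its attainability,'' arXiv:2604.04519, 2026.

\bibitem{Wu} H.~Wu, ``The incidence-multiplicity bound for linear exact repair in MDS array codes,'' arXiv:2604.05692, 2026.

\bibitem{ZLH} Z.~Zhang, G.~Li, and S.~Hu, ``From linear exact repair to mixed-alphabet codes: The bandwidth-subpacketization tradeoff of MDS array codes,'' arXiv:2610.29144, 2026.

\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd~ed. Cambridge University Press, 1997.

\bibitem{Ore} O.~Ore, ``On a special class of polynomials,'' \emph{Trans. Amer. Math. Soc.}, vol.~35, 1933.

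\bibitem{Petridis} G.~Petridis, ``New proofs of Pl\"unnecke-type estimates for product sets in groups,'' \emph{Combinatorica}, vol.~32, 2012.

\bibitem{Lecouvey} C.~Lecouvey, ``Pl\"unnecke and Kneser type theorems for dimension estimates,'' arXiv:1109.0134, 2011.

\bibitem{KLP} T.~Kasami, S.~Lin, and W.~W. Peterson, ``Polynomial codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~14, no.~6, 1968.

\bibitem{AGR} S.~Asgarli, D.~Ghioca, and Z.~Reichstein, ``Linear system of hypersurfaces passing through a Galois orbit,'' \emph{Res. Number Theory}, vol.~10, 2024.

\end{thebibliography}

\end{document}
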